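\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\vol}{\operatorname{vol}}
\numberwithin{equation}{subsection}

\begin{document}

\title{On Simultaneous Representation\\ of Merging Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract.} Two sequences of distributions, not necessarily tight, merge if the L\'evy--Prokhorov distance between them tends to zero. We ask when every distribution $P$ can be assigned, once and for all, a random element $X_P$ with law $P$ so that merging distributions always receive elements approaching each other in probability. We also ask when merging can be measured by a Hilbertian distance. In a separable Fr\'echet space, each of these is possible if and only if the space is nuclear. For suitably rescaled graphs of bounded degree, each is possible if and only if the graph has Yu's property A; this gives two probabilistic characterizations of exact groups. In $\R^d$ we find the best modulus of continuity of such a representation, up to an absolute constant.
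\end{quote}

\section{Introduction and results}

\subsection{Background and Motivation}

Many limit theorems compare two sequences of distributions, $\{P_n\}$ and $\{Q_n\}$, neither of which has a limit. Examples are Lo\`eve's central asymptotic problem \cite{loeve} and the invariance principles for polynomials of independent variables (see \cite{moo} and the references in \cite{dr}). The general theory is due to Dudley \cite{dudley}, to D'Aristotile, Diaconis and Freedman \cite{ddf}, and to Davydov and Rotar \cite{dr}. The last paper shows that
\begin{equation}\label{merge}
\pi(P_n,Q_n)\to0,
\end{equation}
where $\pi$ is the L\'evy--Prokhorov metric, holds if and only if $\int f\,d(P_n-Q_n)\to0$ for every bounded uniformly continuous $f$. We call (\ref{merge}) \textit{merging}.

The choice of $\pi$ is justified in \cite{dr} by Dudley's version of the Skorokhod theorem: merging sequences can be realized by random elements whose distance tends to zero in probability. These elements are built anew for each pair of sequences. For ordinary weak convergence much more is known. Blackwell and Dubins \cite{bd} and Fernique \cite{fernique} constructed a \textit{single} family $\{X_P\}$, with $X_P$ distributed as $P$, such that $X_{P_n}\to X_P$ almost surely whenever $P_n\to P$. By compactness, this family also serves all tight merging sequences (see also Chan \cite[Section 5.5]{chan}).

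Without tightness, even the quantile representation on the line fails. Let $P_n$ and $Q_n$ be uniform on $\{1,\dots,n\}$ and $\{2,\dots,n+1\}$. Then $\pi(P_n,Q_n)\le1/n$, while the quantile functions differ by one everywhere. Our first question is whether some other family works. If so, all statements about merging, however many sequences they involve, become statements about one collection of random elements.

The second question concerns the metric. Theorem 2 of \cite{dr} determines it only up to uniform equivalence. Can it be chosen Hilbertian, as the Hellinger distance and kernel distances are? For weak convergence it always can: send $P$ to $(2^{-j}\int f_j\,dP)_j$, where $\{f_j\}$ is a uniformly bounded convergence-determining sequence.

We show that for merging both answers depend on the space, and we find them for all separable Fr\'echet spaces and for graphs of bounded degree. In each class the two questions have the same answer, and it is a well-known structural property.

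The closest earlier work concerns simultaneous couplings for transportation costs. Kleinberg and Tardos \cite{kt} and Charikar \cite{charikar} built such couplings from nested random partitions; see also Angel and Spinka \cite{as}. Li and Anantharam \cite{la} showed that for the cost $|x-y|^q$ on $\R^d$, $0<q<1$, the best simultaneous coupling loses a factor of order $d^{q/2}$. Our positive results adapt these constructions. Obstructions for particular finite spaces were found by Khot and Naor \cite{kn} and by Karloff, Khot, Mehta and Rabani \cite{kkmr}. From \cite{kn} we take the idea of testing with measures carried by cosets, and the spectral gap argument for flat tori. The main new content of the paper is the necessity parts of Theorems \ref{thF} and \ref{thG}.

\subsection{Main Results}

\subsubsection{Representations, Hilbertian metrics and nuclearity}

Let $(\HH,\rho)$ be a complete separable metric space. The letters $P,Q$ denote Borel probability measures on $\HH$. The Ky Fan distance between random elements is
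\[
\alpha(X,Y)=\inf\{\varepsilon:\ \Pb(\rho(X,Y)>\varepsilon)\le\varepsilon\}.
\]
By Strassen's theorem, $\pi(P,Q)$ is the minimum of $\alpha(X,Y)$ over all couplings of $P$ and $Q$ \cite[Section 11.6]{dudley}. A \textit{representation} is a family $\{X_P\}$ of random elements on one probability space such that $X_P$ has law $P$ for every $P$. Consider three properties of $\HH$.

\begin{description}
\item[S.] There is a representation such that $\pi(P_n,Q_n)\to0$ implies $\rho(X_{P_n},X_{Q_n})\to0$ in probability.

\item[H.] There is a map $\Phi$ from the distributions to $\ell_2$ such that $\pi(P_n,Q_n)\to0$ if and only if $\|\Phi(P_n)-\Phi(Q_n)\|\to0$.

\item[U.] For every $\varepsilon>0$ there are functions $\xi_1,\xi_2,\ldots\ge0$ on $\HH$ such that $\sum_j\xi_j=1$, each set $\{\xi_j>0\}$ has diameter at most $\varepsilon$, and the map $\xi=(\xi_j):\HH\to\ell_1$ is uniformly continuous.
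\end{description}

Property \textbf{S} says that $P\mapsto X_P$ is uniformly continuous from $\pi$ to $\alpha$. Property \textbf{H} says that $\Phi$ and its inverse are uniformly continuous. No linearity of $\Phi$ is assumed.

Fr\'echet spaces are taken to be real and are equipped with a complete translation-invariant metric; the three properties do not depend on its choice. We use the Hilbert--Schmidt form of the definition of nuclearity (see \cite{pietsch}). The space is \textit{nuclear} if for every continuous seminorm $p$ there are linear functionals $f_i$ and numbers $s_i$ such that
\begin{equation}\label{nuc}
\sum_i s_i^2<\infty,\qquad p^2\le\sum_i s_i^2f_i^2,
\end{equation}
and $(\sum_if_i^2)^{1/2}$ is a continuous seminorm.

Our first main result is

\begin{Theorem}\label{thF}
For a separable Fr\'echet space, each of Properties \textbf{S}, \textbf{H} and \textbf{U} is equivalent to nuclearity.
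\end{Theorem}

Thus the simultaneous Skorokhod theorem for merging holds in $\R^d$, in $\R^\infty$ and in the Schwartz space. Since nuclear Banach spaces are finite-dimensional, we also obtain

\begin{Corollary}
No infinite-dimensional separable Banach space has Property \textbf{S} or \textbf{H}. In particular, both fail in Hilbert space and in $C[0,1]$.
\end{Corollary}

The constructive part needs no linear structure.

\begin{Theorem}\label{thU}
In any complete separable metric space, \textbf{U} implies \textbf{S} and \textbf{H}. The representation may be chosen so that, in addition, $X_{P_n}\to X_P$ almost surely whenever $P_n\to P$ weakly.
\end{Theorem}

\textbf{Remarks.}
\begin{enumerate}
\item Theorem \ref{thF} is of the same type as the theorem of Minlos \cite{minlos}, which ties Bochner's theorem to nuclearity. Note that the restriction on the space appears only when tightness is dropped: the theorem of \cite{bd,fernique} holds in every Polish space.

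\item The failure of \textbf{U} in infinite-dimensional normed spaces is due to Zahradn\'{\i}k \cite{zahradnik}. It does not by itself exclude \textbf{S} or \textbf{H}, since a representation or an embedding need not come from a partition of unity.

\item We do not know whether \textbf{S} or \textbf{H} implies \textbf{U} in an arbitrary metric space. We prove necessity only in the settings of Theorems \ref{thF} and \ref{thG}.
\end{enumerate}

\subsubsection{Graphs and groups}

Let $G$ be a connected graph of bounded degree with path metric $d_G$. It has \textit{property A} (Yu \cite{yu}; we use the form from \cite{hr}) if for all $r,\eta>0$ there are $R$ and probability vectors $\xi_x$ on $G$, $x\in G$, such that $\xi_x$ is supported within distance $R$ of $x$, and $\|\xi_x-\xi_y\|_1\le\eta$ whenever $d_G(x,y)\le r$.

A limit theorem on a graph requires a normalization. Let $f$ be an unbounded concave function on $[0,\infty)$ with $f(0)=0$. Denote by $G_f$ the disjoint union of countably many copies of $G$, where the $k$-th copy has the metric
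\[
\rho_k=\min\{1,\,f(d_G)/k\},
\]
and different copies are at distance one. This is a complete separable metric space. Distributions $P_n,Q_n$ on the $n$-th copy merge if and only if they can be coupled so that $f(d_G(X_n,Y_n))/n\to0$ in probability.

Our second main result is

\begin{Theorem}\label{thG}
The following are equivalent.
\begin{enumerate}
\item[(i)] $G$ has property A.
\item[(ii)] $G_f$ has Property \textbf{U} for some $f$.
\item[(iii)] $G_f$ has Property \textbf{S} for some $f$.
\item[(iv)] $G_f$ has Property \textbf{H} for some $f$.
\end{enumerate}
\end{Theorem}

A Cayley graph has property A if and only if the group is exact \cite{hr,ozawa}. This gives

\begin{Corollary}
A finitely generated group is exact if and only if its Cayley graph satisfies (iii), and if and only if it satisfies (iv).
\end{Corollary}

Property A implies coarse embeddability into Hilbert space \cite{yu}, but the converse fails even for groups (Osajda \cite{osajda}). Theorem \ref{thG} shows that a converse becomes true when one embeds the distributions on the graph instead of its points.

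\subsubsection{The rate in finite dimensions}

The \textit{modulus} of a representation is
\[
\omega(\delta)=\sup\{\alpha(X_P,X_Q):\ \pi(P,Q)\le\delta\}.
\]

\begin{Theorem}\label{thR}
There are absolute constants $c,C>0$ with the following properties. The Euclidean space $\R^d$ has a representation such that $\omega(\delta)\le Cd^{1/4}\sqrt\delta$ for all $\delta\in(0,1]$. Every representation on any $d$-dimensional normed space satisfies
\[
\omega(\delta)\ge c\min\{1,\,d^{1/4}\sqrt\delta\},\qquad 0<\delta\le1.
\]
\end{Theorem}

A single pair of distributions can be coupled with $\alpha=\pi$. So coupling all distributions at once costs a square root, already on the line.

\section{Proofs}

We begin with Theorem \ref{thU}, which is used in all the others. Theorems \ref{thF} and \ref{thR} rest on the same lattice estimate and are proved together. Theorem \ref{thG} needs a different method, since a graph has no lattices; it is proved in Section \ref{secG}.

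\subsection{Proof of Theorem \ref{thU}}

\subsubsection{A lemma on discrete distributions}

The first assertion of the next lemma is known; see \cite{kt,as}.

\begin{Lemma}\label{lsel}
On one probability space there are random integers $J(p)$, indexed by the probability vectors $p$ on $\mathbb N$, such that $J(p)$ has law $p$ and
\[
\Pb(J(p)\ne J(q))\le\varphi(\|p-q\|_1),
\]
where $\varphi(t)=t$. There is also such a family with $\varphi(t)=3\sqrt t$ for which coordinatewise convergence $p^{(n)}\to p$ implies that, almost surely, $J(p^{(n)})=J(p)$ for all large $n$.
\end{Lemma}

\textbf{Proof.} Put $\tau=\|p-q\|_1$. Let $T_j$ be independent standard exponential variables, and let $J(p)$ minimize $T_j/p_j$. If $p_jq_j>0$, then
\[
\Pb(J(p)=J(q)=j)=\Big(\sum_i\max\Big\{\frac{p_i}{p_j},\frac{q_i}{q_j}\Big\}\Big)^{-1}\ge\frac{\min\{p_j,q_j\}}{1+\tau/2}.
\]
The sum of the right-hand sides is $(1-\tau/2)/(1+\tau/2)\ge1-\tau$.

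For the second family, let $\bar p_j=\sum_{i\ge j}p_i$, let $U_j$ be independent and uniform on $(0,1)$, and let $J(p)$ be the first $j$ with $U_j<p_j/\bar p_j$. Almost surely this outcome is determined by finitely many strict inequalities, which gives the last assertion. Assume $0<\tau\le1$. If $\bar p_j>\sqrt\tau$ and $\bar q_j>0$, the two searches first disagree at step $j$ with probability at most
\[
\bar q_j\,|p_j/\bar p_j-q_j/\bar q_j|\le|p_j-q_j|+p_j\sqrt\tau .
\]
The search for $J(p)$ reaches an index with $\bar p_j\le\sqrt\tau$ with probability at most $\sqrt\tau$. The total is at most $3\sqrt\tau$. $\blacksquare$

\subsubsection{The construction}

Let $\varepsilon_k=2^{1-k}$, let $\xi^{(k)}$ be given by \textbf{U} for $\varepsilon_k$, and let $\omega_k$ be its modulus of continuity. Choose a point $a_{k,j}$ in each nonempty set $\{\xi^{(k)}_j>0\}$.

Let $X$ have law $P$ and, given $X$, let $J_1,J_2,\ldots$ be independent with laws $\xi^{(1)}(X),\xi^{(2)}(X),\ldots$. Then $\rho(X,a_{k,J_k})\le\varepsilon_k$ for all $k$. For a word $w=j_1\ldots j_k$, put
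\[
p^P(w)=\Pb(J_1\ldots J_k=w)=\int\prod_{i\le k}\xi^{(i)}_{j_i}\,dP .
\]
Attach to each word an independent copy of a family from Lemma \ref{lsel}. Generate $J^P_1,J^P_2,\ldots$ successively: after a word $w$ has been produced, apply the copy attached to $w$ to the vector $(p^P(wj)/p^P(w))_j$. This sequence has the same law as $(J_k)$. Hence $X_P=\lim_ka_{k,J^P_k}$ exists almost surely, has law $P$, and lies within $\varepsilon_k$ of $a_{k,J^P_k}$.

Suppose $\pi(P,Q)\le\delta$. By Strassen's theorem,
\begin{equation}\label{tau}
\tau_k:=\sum_{|w|=k}|p^P(w)-p^Q(w)|\le2\delta+\sum_{i\le k}\omega_i(\delta).
\end{equation}
Both sequences begin with $w$ with probability at most $m(w)=\min\{p^P(w),p^Q(w)\}$. Let $t(w)$ be the $\ell_1$-distance between the two conditional vectors at $w$. Then
\[
m(w)t(w)\le|p^P(w)-p^Q(w)|+\sum_j|p^P(wj)-p^Q(wj)| .
\]
Since $\varphi$ is concave, the sequences first differ at step $k$ with probability at most $\sum_{|w|=k-1}m(w)\varphi(t(w))\le\varphi(2\tau_k)$. Therefore
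\begin{equation}\label{main}
\Pb(\rho(X_P,X_Q)>2\varepsilon_k)\le\sum_{i\le k}\varphi(2\tau_i).
\end{equation}
For fixed $k$ the right-hand side tends to zero with $\delta$, which proves \textbf{S}.

If $P_n\to P$ weakly, then $p^{P_n}(w)\to p^P(w)$ for all $w$. With the second family of Lemma \ref{lsel}, for each $k$ we have $J^{P_n}_k=J^P_k$ for large $n$, almost surely. Thus $X_{P_n}\to X_P$ almost surely.

To prove \textbf{H}, put $\mu_k(P)=\int\xi^{(k)}dP\in\ell_1$ and
\[
\Phi(P)=\Big(2^{-k}\sqrt{\mu_k(P)_j}\Big)_{k,j}.
\]
For probability vectors, $\|\sqrt p-\sqrt q\|_2^2\le\|p-q\|_1\le2\|\sqrt p-\sqrt q\|_2$. So $\|\Phi(P_n)-\Phi(Q_n)\|\to0$ if and only if $\|\mu_k(P_n)-\mu_k(Q_n)\|_1\to0$ for every $k$. Merging implies the latter by (\ref{tau}). Conversely, couple the indices $J_k$ for $P$ and $Q$ maximally, and draw the two points from their conditional laws given the indices. This gives
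$\pi(P,Q)\le\max\{\varepsilon_k,\|\mu_k(P)-\mu_k(Q)\|_1\}$. $\blacksquare$

\subsection{Proofs of Theorems \ref{thF} and \ref{thR}}

\subsubsection{Three lemmas}

A \textit{body} is a compact symmetric convex set with nonempty interior in a finite-dimensional space. We use the Minkowski--Hlawka theorem \cite[Chapter VI]{cassels} in the following form: for every body $B$ there is a lattice of covolume $2\vol B$ with no nonzero point in $B$.

\begin{Lemma}\label{lell}
Let $v$ be uniformly distributed on a body $V\subset\R^k$, and let $B_V=\{t:\Ex\langle t,v\rangle^2\le1\}$. Then
\[
\vol B_V\le\frac{(18/\sqrt k)^k}{\vol V},\qquad\text{and}\qquad \Ex\big(1-\cos2\pi\langle t,v\rangle\big)\ge\frac13\quad\text{for }t\notin B_V .
\]
\end{Lemma}

\textbf{Proof.} Let $\Sigma$ be the covariance matrix of $v$. The Gaussian law maximizes entropy, so $\vol V\le(2\pi e)^{k/2}\sqrt{\det\Sigma}$. The Euclidean unit ball has volume at most $(2\pi e/k)^{k/2}$. Since $2\pi e<18$, the first bound follows.

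If $t\notin B_V$, then $\langle t,v\rangle$ has a log-concave density and variance at least one. Such a density is unimodal and bounded by one. Hence the fractional part of $\langle t,v\rangle$ has density at most two, and $\Ex\cos2\pi\langle t,v\rangle\le2/\pi<2/3$. $\blacksquare$\vspace{0.1in}

\begin{Lemma}\label{llat}
Let $L$ be a $k$-dimensional subspace of a separable Fr\'echet space. Let $V\subset U$ be bodies in $L$, and let $\rho(0,v)\le\delta$ for $v\in V$. Below, $P$ and $Q$ are concentrated on $L$, and $C$ is an absolute constant.
\begin{enumerate}
\item[(a)] Suppose that a representation satisfies $\Pb(X_P-X_Q\notin U)\le\eta$ whenever $\pi(P,Q)\le2\delta$, where $0<\eta\le1/6$. Then $(\vol V/\vol U)^{1/k}\le C\eta/\sqrt k$.
\item[(b)] Suppose that a continuous map $\Phi$ into $\ell_2$ and a number $\beta>0$ satisfy $\|\Phi(P)-\Phi(Q)\|\le\beta/3$ whenever $\pi(P,Q)\le2\delta$, and $\|\Phi(P)-\Phi(Q)\|\ge\beta$ whenever $P,Q$ are concentrated on sets whose difference set misses $U$. Then $(\vol V/\vol U)^{1/k}\le C/\sqrt k$.
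\end{enumerate}
\end{Lemma}

\textbf{Proof.} Identify $L$ with $\R^k$. Given a lattice $\Lambda$ and $a>0$, let $P_x$ be the distribution on $x+\Lambda$ with weights proportional to $e^{-a|y|}$, $y\in x+\Lambda$. It depends only on $x$ modulo $\Lambda$. The density of $P_{x+v}$ with respect to the translate of $P_x$ by $v$ lies between $e^{-2a|v|}$ and $e^{2a|v|}$. So $P_x$ is continuous in $x$, and for small $a$
\begin{equation}\label{per}
\pi(P_x,P_{x+v})\le2\delta\qquad\text{for all }x\in L,\ v\in V.
\end{equation}

(a) Choose $\Lambda$ of covolume $\Delta=2\vol(2U)$ with $\Lambda\cap2U=\{0\}$. Take a finer lattice $\Lambda/N$ and a Borel rounding $x\mapsto[x]\in\Lambda/N$ that commutes with translations by $\Lambda$ and satisfies $x-[x]\in V/4$. Write $X_x$ for $X_{P_{[x]}}$. Only finitely many random elements are involved, and $X_x\in[x]+\Lambda$ almost surely. The random set
\[
S=\{x\in L:\ X_x=[x]\}
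\]
meets every coset of $\Lambda$ exactly once, so $\vol S=\Delta$.

Let $v\in V/2$, so that $w=[x+v]-[x]\in V$. If $x\in S$ and $x+v\notin S$, then $X_{x+v}-X_x-w$ is a nonzero point of $\Lambda$, and hence $X_{x+v}-X_x\notin U$. Integrating over $L/\Lambda$ and using (\ref{per}), we get $\Ex\vol(S\setminus(S-v))\le\eta\Delta$. Put $m=\lfloor1/(6\eta)\rfloor$ and $V'=mV/2$. By the triangle inequality and Plancherel's theorem,
\[
\Ex\int|\widehat{1_S}(t)|^2\big(1-\cos2\pi\langle t,v\rangle\big)\,dt=\Ex\vol(S\setminus(S-v))\le\Delta/6,\qquad v\in V'.
\]
Average over $v\in V'$. By Lemma \ref{lell}, the expected integral of $|\widehat{1_S}|^2$ outside $B_{V'}$ is at most $\Delta/2$. The whole integral is $\Delta$, and $|\widehat{1_S}|\le\Delta$. Thus $\Delta^2\vol B_{V'}\ge\Delta/2$, and so
\[
4\cdot2^k\vol U\cdot\frac{(18/\sqrt k)^k}{(m/2)^k\vol V}\ge1 .
\]
Since $m\ge1/(12\eta)$, assertion (a) follows.

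(b) Choose $\Lambda$ so that the dual lattice $\Lambda^*$ has covolume $2\vol B_V$ and no nonzero point in $B_V$. Put $F(x)=\Phi(P_x)$. Let $x,x'$ be uniform on $L/\Lambda$ and let $v$ be uniform on $V$, all independent. By (\ref{per}), Parseval's identity and Lemma \ref{lell},
\[
\frac{\beta^2}9\ge\Ex\|F(x)-F(x+v)\|^2\ge\frac23\sum_{t\in\Lambda^*\setminus\{0\}}\|\widehat F(t)\|^2=\frac13\,\Ex\|F(x)-F(x')\|^2 .
\]
If the covolume of $\Lambda$ were at least $2\vol U$, then $x-x'\notin U+\Lambda$ with probability at least $1/2$. The right-hand side would then be at least $\beta^2/6$, which is impossible. Hence $4\vol U\vol B_V>1$, and Lemma \ref{lell} gives (b). $\blacksquare$\vspace{0.1in}

The next lemma is a version of Banaszczyk's criterion of nuclearity in terms of volume numbers \cite{banaszczyk}. We include a proof.

\begin{Lemma}\label{lnuc}
Suppose that for every continuous seminorm $p$ there is a continuous seminorm $q\ge p$ such that
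\begin{equation}\label{vols}
\left(\frac{\vol\{x\in L:q(x)\le1\}}{\vol\{x\in L:p(x)\le1\}}\right)^{1/k}\le\frac C{\sqrt k}
\end{equation}
for all $k$ and all $k$-dimensional subspaces $L$ on which $p$ is a norm. Then the space is nuclear.
\end{Lemma}

\textbf{Proof.} In this proof $C$ may change from line to line. Applying the hypothesis sixteen times, we may replace the right-hand side of (\ref{vols}) by $Ck^{-8}$.

Define functionals $g_i$ and vectors $x_i$ inductively. Put
\[
N_k=\bigcap_{i<k}\ker g_i,\qquad c_k=\sup\{p(x):x\in N_k,\ q(x)\le1\}.
\]
Choose $x_k\in N_k$ and $g_k$ with $q(x_k)\le1$, $|g_k|\le p$ and $g_k(x_k)\ge c_k/2$. (If $c_k=0$, take $g_k=0$.) Suppose $c_k>0$, and let $L$ be the span of $x_1,\dots,x_k$. The matrix $(g_j(x_i))$ is triangular, so $g_1,\dots,g_k$ are coordinates on $L$, and $p$ is a norm on $L$. In these coordinates the $p$-ball lies in $[-1,1]^k$. The $q$-ball contains the convex hull of the points $\pm x_i$, whose volume is at least $c_1\cdots c_k/k!$. The $c_i$ are non-increasing, so $c_k/(2k)\le Ck^{-8}$.

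By Auerbach's lemma in the quotient by $N_k$, there is a linear map $R_k$ of rank less than $k$ such that $x-R_kx\in N_k$ and $q(R_kx)\le2kq(x)$. Then $R_1=0$ and $p(x-R_kx)\le Ck^{-6}q(x)$. Apply Auerbach's lemma to the range of $R_{k+1}-R_k$. We obtain functionals $h_{k,i}$, $i\le2k$, with
\[
|h_{k,i}|\le Ck^{-6}q,\qquad p(R_{k+1}x-R_kx)\le\sum_i|h_{k,i}(x)| .
\]
Summing over $k$ and using the Cauchy--Schwarz inequality, we get $p^2\le C\sum_{k,i}k^3h_{k,i}^2$. This is (\ref{nuc}) with $s_{k,i}=k^{-3/2}$ and $f_{k,i}=\sqrt C\,k^3h_{k,i}$. Finally, $\sum f_{k,i}^2$ is at most a constant multiple of $q^2$. $\blacksquare$

\subsubsection{Proof of Theorem \ref{thF}}

Assume that $\HH$ is nuclear. Given $\varepsilon>0$, choose a continuous seminorm $p$ such that $p(x)\le5$ implies $\rho(0,x)\le\varepsilon$. With the notation of (\ref{nuc}), put $q=(\sum f_i^2)^{1/2}$ and $Tx=(s_if_i(x))\in\ell_2$. Let $Z=(s_i\zeta_i)\in\ell_2$, where the $\zeta_i$ are independent standard normal variables. Let $\gamma_x$ be the law of $Tx+Z$. Then $\|\gamma_x-\gamma_y\|_1\le q(x-y)$.

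Put $\psi(z)=(2-\|z\|)_+$ and $c=\Ex\psi(Z)>0$. Split $\ell_2$ into countably many Borel sets $C_j$ of diameter at most one, and define
\[
\xi_j(x)=\frac1c\int_{C_j}\psi(z-Tx)\,\gamma_x(dz).
\]
Then $\sum_j\xi_j=1$ and
\[
\|\xi(x)-\xi(y)\|_1\le c^{-1}\big(2+\sup_i|s_i|\big)\,q(x-y).
\]
If $\xi_j(x)\xi_j(y)>0$, then $p(x-y)\le\|Tx-Ty\|\le5$. This proves \textbf{U}. Properties \textbf{S} and \textbf{H} follow from Theorem \ref{thU}.

Conversely, assume \textbf{S} or \textbf{H}, and fix a continuous seminorm $p$. Choose $\varepsilon\in(0,1/6]$ such that $\rho(0,x)\le\varepsilon$ implies $p(x)\le1$. Under \textbf{S}, choose $\delta$ such that $\pi(P,Q)\le2\delta$ implies $\alpha(X_P,X_Q)\le\varepsilon$. Under \textbf{H}, first choose $\beta>0$ such that $\pi(P,Q)\ge\varepsilon$ implies $\|\Phi(P)-\Phi(Q)\|\ge\beta$. Then choose $\delta$ such that $\pi(P,Q)\le2\delta$ implies $\|\Phi(P)-\Phi(Q)\|\le\beta/3$.

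In either case, take a continuous seminorm $q\ge p$ such that $q(x)\le1$ implies $\rho(0,x)\le\delta$. Lemma \ref{llat} applies to the unit balls $U$ of $p$ and $V$ of $q$ in any finite-dimensional subspace on which $p$ is a norm. It gives (\ref{vols}), and Lemma \ref{lnuc} completes the proof. $\blacksquare$

\subsubsection{Proof of Theorem \ref{thR}}

Split $\R^d$ into countably many Borel sets $C_j$ of diameter at most $\varepsilon/3$. Let $\xi_j(x)$ be the fraction of the ball with center $x$ and radius $\varepsilon/3$ that lies in $C_j$. The ratio of the volumes of the unit balls in dimensions $d-1$ and $d$ is at most $\sqrt d$. Hence $\|\xi(x)-\xi(y)\|_1\le6\sqrt d\,|x-y|/\varepsilon$.

Use these functions in the construction of Theorem \ref{thU}, with $\varphi(t)=t$. If $\pi(P,Q)\le\delta$, then (\ref{tau}) gives $\tau_k\le14\sqrt d\,\delta/\varepsilon_k$, and (\ref{main}) gives
\[
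\Pb(|X_P-X_Q|>2\varepsilon_k)\le56\sqrt d\,\delta/\varepsilon_k .
\]
Put $u=d^{1/4}\sqrt\delta$. If $u\le1$, choose $k$ with $u\le\varepsilon_k<2u$ to obtain $\omega(\delta)\le56u$. For $u>1$ this bound is trivial.

For the lower bound, let $\varepsilon=\omega(\delta)$. Point masses show that $\varepsilon\ge\delta$. If $\varepsilon\le1/6$, apply Lemma \ref{llat}(a) with $\delta/2$ in place of $\delta$, with $\eta=\varepsilon$, and with the balls $V$ and $U$ of radii $\delta/2$ and $\varepsilon$. We get $\delta/(2\varepsilon)\le C\varepsilon/\sqrt d$, as required. $\blacksquare$

\subsection{Proof of Theorem \ref{thG}}\label{secG}

By Theorem \ref{thU}, (ii) implies (iii) and (iv). We show that (i) implies (ii), and then that (iii) and (iv) both fail when (i) does.

\subsubsection{(i) implies (ii)}

Put $r_0=0$ and $r_1=1$. Given $r_j$, choose $r_{j+1}>2r_j$ and vectors $\xi^{(j)}_x$ supported within distance $r_{j+1}/2$ of $x$, with $\|\xi^{(j)}_x-\xi^{(j)}_y\|_1\le1/j$ for $d_G(x,y)\le r_j$. Let $f$ be piecewise linear with $f(r_j)=j$; it is concave.

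Fix $\varepsilon\in(0,1)$. On the $k$-th copy put $j=\lfloor\varepsilon k\rfloor-1$. If $j\ge1$, use the functions $x\mapsto\xi_x^{(j)}(z)$, $z\in G$; their supports have $\rho_k$-diameter at most $(j+1)/k\le\varepsilon$. Otherwise use the indicators of points. If $0<\rho_k(x,y)\le\delta\le\varepsilon/4$, then $k\ge1/\delta$ and $f(d_G(x,y))\le\delta k\le j$. So the two vectors differ by at most $1/j\le(\varepsilon/\delta-2)^{-1}$. This proves \textbf{U}.

\subsubsection{Two more lemmas}

From now on, $G$ has degrees at most $D$ and fails property A, and $f$ is arbitrary. Elek \cite{elek} proved that uniformly locally amenable graphs of bounded degree have property A. Stated in contrapositive form, his theorem provides $h>0$ with the following property.

\begin{quote}
For every $M$ there is a finite subgraph $\Gamma\subset G$ in which every set $S$ of at most $M$ vertices is joined to $\Gamma\setminus S$ by at least $h|S|$ edges.
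\end{quote}

In particular, $|\Gamma|>M$. The symbol $o(1)$ will refer to $M\to\infty$, with all other parameters fixed. Norms on $\R^\Gamma$ refer to the counting measure. Let $\mathcal L$ be the Laplacian of $\Gamma$ divided by $D$, so that $0\le\mathcal L\le2$. Put $\gamma=h^2/(2D^2)$. Let $\mathcal V$ be the span of the eigenvectors of $\mathcal L$ with eigenvalues at most $\gamma/2$. Let $\Pi$ be the orthogonal projection onto $\mathcal V$, and put $\kappa^2=\max_x\Pi(x,x)$.

\begin{Lemma}\label{lnash}
For all $u\in\R^\Gamma$,
\begin{equation}\label{nash}
\langle\mathcal Lu,u\rangle\ge\gamma\big(\|u\|_2^2-2\|u\|_1^2/M\big).
\end{equation}
Moreover, $\kappa^2\le3/\sqrt M$.
\end{Lemma}

\textbf{Proof.} This is the usual Cheeger--Nash argument. Put $a=\|u\|_1/M$ and $w=(|u|-a)_+$. The support of $w$ has at most $M$ points. Summing over the level sets of $w^2$, we get
\[
h\|w\|_2^2\le\sum_{\text{edges }xy}|w_x^2-w_y^2|\le\big(D\langle\mathcal Lw,w\rangle\big)^{1/2}\big(2D\|w\|_2^2\big)^{1/2}.
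\]
Also $\langle\mathcal Lw,w\rangle\le\langle\mathcal Lu,u\rangle$ and $\|w\|_2^2\ge\|u\|_2^2-2a\|u\|_1$. This gives (\ref{nash}).

Apply (\ref{nash}) to $u_t=e^{-t\mathcal L}1_{\{x\}}$, for which $\|u_t\|_1=1$. The resulting differential inequality yields $\|u_t\|_2^2\le e^{-2\gamma t}+2/M$. On the other hand, $\|u_t\|_2^2\ge e^{-\gamma t}\Pi(x,x)$. Take $t$ with $e^{2\gamma t}=M$. $\blacksquare$\vspace{0.1in}

Let $A=(A_x)_{x\in\Gamma}$ be independent Poisson variables with mean $\lambda$. We recall the chaos expansion \cite[Chapters 12 and 18]{lp}. For $g\in\R^\Gamma$, the identity
\[
\mathcal E(g):=\prod_x(1+g_x/\sqrt\lambda)^{A_x}e^{-\sqrt\lambda\,g_x}=\sum_{j\ge0}\frac{I_j(g^{\otimes j})}{j!}
\]
defines linear maps $I_j$ on symmetric tensors. Their ranges are orthogonal and span $L_2$, and $\|I_j(u)\|_{L_2}^2=j!\,\|u\|^2$. We extend $I_j$ to all tensors by symmetrization, and to $\ell_2$-valued tensors coordinatewise.

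Let $W$ be a standard Gaussian vector in $\R^\Gamma$ independent of $A$. For $0<\sigma\le1$ put
\begin{equation}\label{Y}
Y=\Pi\Big(\frac{A-\lambda}{\sqrt\lambda}+\sigma W\Big).
\end{equation}

\begin{Lemma}\label{lapp}
Let $\kappa^2\le\lambda$. For every symmetric $u\in\mathcal V^{\otimes j}\otimes\ell_2$ there is an $\ell_2$-valued polynomial $\mathcal A$ such that
\[
\|\mathcal A(Y)-I_j(u)\|_{L_2}\le C_j\big(\sigma+\kappa/\sqrt\lambda\big)\|u\|,
\]
where $C_j$ depends only on $j$.
\end{Lemma}

\textbf{Proof.} For $g\in\mathcal V$, direct calculation gives
\[
\frac{e^{\langle g,Y\rangle}}{\Ex e^{\langle g,Y\rangle}}=\mathcal E\Big(\sum_{l\ge1}\frac{\lambda^{(1-l)/2}g^l}{l!}\Big)\,e^{\sigma\langle g,W\rangle-\sigma^2\|g\|_2^2/2},
\]
where $g^l$ is the pointwise power. Take the terms of degree $j$ in $g$ and multiply by $j!$. On the left we obtain a polynomial in $Y$. On the right we obtain $I_j(g^{\otimes j})$ plus a finite linear combination, with coefficients depending only on $j$, of the terms
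\begin{equation}\label{terms}
\sigma^{l_0}\lambda^{-\sum_{a=1}^i(l_a-1)/2}\,I_i(g^{l_1}\otimes\dots\otimes g^{l_i})\,H_{l_0}(g^{\otimes l_0}).
\end{equation}
Here $H_l$ is the Gaussian multiple integral of order $l$ with respect to $W$, and $l_0+l_1+\dots+l_i=j$. In each term either $l_0\ge1$, or $l_a\ge2$ for some $a\ge1$.

Both sides are linear in $g^{\otimes j}$, so the identity extends to symmetric $u$. In this extension $g^l$ is replaced by the restriction of $l$ arguments to the diagonal. For $w\in\mathcal V^{\otimes l}$ we have
\[
w(x,\dots,x)=\big\langle w(x,\cdot),\,\Pi(x,\cdot)^{\otimes(l-1)}\big\rangle,\qquad\|\Pi(x,\cdot)\|_2\le\kappa .
\]
Hence the restriction to the diagonal, as a map $\mathcal V^{\otimes l}\to\R^\Gamma$, has norm at most $\kappa^{l-1}$. Since $A$ and $W$ are independent, the term (\ref{terms}) evaluated at $u$ has $L_2$-norm at most
\[
\sqrt{i!\,l_0!}\;\sigma^{l_0}(\kappa/\sqrt\lambda)^{\sum_{a\ge1}(l_a-1)}\|u\|.
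\]
The lemma follows. $\blacksquare$\vspace{0.1in}

For a nonempty finite configuration of particles in $\Gamma$, let $P_A$ denote its empirical distribution, regarded as a distribution on a copy of $G$ in $G_f$. For the empty configuration, define $P_A$ arbitrarily.

\subsubsection{Failure of (iii)}

Suppose $G_f$ has Property \textbf{S}. Put $\eta=\gamma/7$, and choose $\delta\in(0,\eta]$ such that $\pi(P,Q)\le\delta$ implies $\alpha(X_P,X_Q)\le\eta$. Work on a copy with $f(1)\le\delta k$. Choose $R\ge1$ with $f(R)\ge k$, and let $b$ bound the cardinalities of the balls of radius $R$ in $G$. Put
\[
N=\lfloor\eta|\Gamma|/(2b)\rfloor,\qquad n=\lfloor\delta N\rfloor,\qquad K=I-\mathcal L/2 .
\]
Then $K$ is a symmetric Markov kernel and $0\le K\le I$ as an operator.

Independently of the representation, let $A=(x_1,\dots,x_N)$ be i.i.d.\ uniform points of $\Gamma$. Choose a uniformly random set $B$ of $n$ indices. Resample the particles with indices in $B$, and let every other particle make one step according to $K$. Call the result $A'$. Then $\pi(P_A,P_{A'})\le\delta$. So $X=X_{P_A}$ and $X'=X_{P_{A'}}$ satisfy $d_G(X,X')<R$ with probability at least $1-\eta$.

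Let $E_i$ be the event that $X=x_i$ and no other particle of $A$ is at $x_i$. Define $E_i'$ in the same way for $A'$. The events $E_i$ are disjoint.

Choose $\iota$ uniformly among the indices $i$ with $x_i=X$. Since $X$ has law $P_A$ given $(A,A',B)$, the index $\iota$ is uniform and independent of $(A,A',B)$. Thus $\Pb(\iota\in B)\le\eta$. The probability that some other particle of $A$ or $A'$ lies within distance $R$ of $x_\iota$ is at most $2Nb/|\Gamma|\le\eta$. If neither of these happens and $d_G(X,X')<R$, then $E_\iota$ and $E'_\iota$ both occur. By symmetry,
\begin{equation}\label{lead}
\Pb(E_1\cap E_1'\mid B=\{2,\dots,n+1\})\ge(1-3\eta)/N .
\end{equation}

Let $g(x)$ be the conditional probability of $E_1$ given the representation, the points $x_{n+2},\dots,x_N$, and $x_1=x$. This is a random function with $0\le g\le1$. Disjointness and symmetry of $E_1,\dots,E_{n+1}$, and then of $E_1,\dots,E_N$, give
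\[
\|g\|_1\le\frac{|\Gamma|}{n+1}\quad\text{almost surely},\qquad\Ex\|g\|_1\le\frac{|\Gamma|}N .
\]
For a fixed outcome of the representation, the probability in (\ref{lead}) is the quadratic form of $K\otimes J^{\otimes n}\otimes K^{\otimes(N-n-1)}$ at $1_{E_1}$, where $J$ is averaging over $\Gamma$. Replacing the last factors by the identity can only increase it. Hence, by (\ref{nash}) and the bound $\|g\|_2^2\le\|g\|_1$,
\[
\frac{1-3\eta}N\le\frac{\Ex\langle Kg,g\rangle}{|\Gamma|}\le\frac1N\Big(1-\frac\gamma2+\frac{\gamma|\Gamma|}{(n+1)M}\Big).
\]
The ratio $|\Gamma|/(n+1)$ stays bounded as $M\to\infty$. So $3\eta\ge\gamma/2$, a contradiction.

\subsubsection{Failure of (iv)}

Suppose $G_f$ has Property \textbf{H}. The idea is that $\Phi(P_A)$, for a sparse random configuration $A$, is almost determined by the statistic (\ref{Y}), which carries too little information to locate the particles.

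Any two distributions are joined by a segment of mixtures, so the uniformly continuous map $\Phi$ is bounded. Assume $\|\Phi\|\le1$. Choose $\beta>0$ such that $\pi(P,Q)\ge1/2$ implies $\|\Phi(P)-\Phi(Q)\|\ge\beta$. Put $\eta=\beta/3$, and choose $\delta\in(0,1)$ such that $\pi(P,Q)\le\delta$ implies $\|\Phi(P)-\Phi(Q)\|\le\eta$.

Put $s=\delta/10$ and $T=2/\gamma$. Choose $r$ such that a Poisson variable with mean $T$ exceeds $r$ with probability at most $s$. Work on a copy with $f(r)\le\delta k$. Choose $R$ with $f(R)\ge k$, let $b$ bound the cardinalities of the balls of radius $R$, and put $\lambda=1/(100b)$. Let $A$ be the Poisson configuration above, and put $F(A)=\Phi(P_A)$.

\textit{Step 1: $F$ is almost a function of $Y$.} Let each particle move for time $T$ with generator $-\mathcal L$ and survive with probability $e^{-s}$. Add an independent Poisson configuration of intensity $(1-e^{-s})\lambda$. The result $A'$ has the same law as $A$. Each particle jumps at rate at most one, so by the law of large numbers $\pi(P_A,P_{A'})\le\delta$ with probability $1-o(1)$. Thus
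\[
\Ex\|F(A)-F(A')\|^2\le\eta^2+o(1).
\]
The transition operator $\mathcal T$ from $A$ to $A'$ sends $\mathcal E(g)$ to $\mathcal E(e^{-s}e^{-T\mathcal L}g)$. So it acts on the $j$-th chaos as $(e^{-s}e^{-T\mathcal L})^{\otimes j}$.

Put $m=\lceil1/s\rceil$. Let $F_0=\sum_{j\le m}I_j(u_j)$ be the orthogonal projection of $F$ onto the chaoses of order at most $m$ with kernels in $\mathcal V^{\otimes j}\otimes\ell_2$. On the orthogonal complement, all eigenvalues of $\mathcal T$ are at most $1/e$. Therefore
\[
\|F-F_0\|_{L_2}^2\le2\langle F,(I-\mathcal T)F\rangle=\Ex\|F(A)-F(A')\|^2\le\eta^2+o(1).
\]
Since $\|u_j\|\le1$ and $\kappa=o(1)$, Lemma \ref{lapp} shows that for some $\sigma>0$, depending only on $m$ and $\eta$, the function $F_0$ is within $\eta+o(1)$ in $L_2$ of a function of $Y$. Let $A''$ be a conditionally independent copy of $A$ given $Y$. Then
\begin{equation}\label{near}
\Ex\|F(A)-F(A'')\|^2=2\,\Ex\|F-\Ex(F\mid Y)\|^2\le8\eta^2+o(1).
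\end{equation}

\textit{Step 2: $A$ and $A''$ are far apart.} The vector $Y$ has covariance $(1+\sigma^2)\Pi$, and $\dim\mathcal V=\operatorname{tr}\Pi\le\kappa^2|\Gamma|$. The Gaussian entropy bound gives, for the mutual information,
\[
\mathrm I(A;A'')\le\mathrm I(A;Y)\le\tfrac12\kappa^2|\Gamma|\log(1+\sigma^{-2})=o(|\Gamma|).
\]
Let $\mathcal C$ be the event $\pi(P_A,P_{A''})<1/2$, and put $N=\lambda|\Gamma|$. We first estimate its probability when $A$ and $A''$ are replaced by independent configurations.

Except with probability $e^{-cN}$, both configurations then have between $N/2$ and $2N$ particles; here $c>0$ is an absolute constant and $N$ is large. In that case the $R$-neighborhood of $A$ contains at most $2Nb=|\Gamma|/50$ vertices. Except with another probability $e^{-cN}$, it contains at most $N/8$ particles of $A''$, that is, at most a quarter of the mass of $P_{A''}$. Since $\rho_k=1$ beyond distance $R$, this excludes $\mathcal C$.

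So $\mathcal C$ has probability at most $2e^{-cN}$ under the product law. By the entropy inequality, under the actual joint law
\[
\Pb(\mathcal C)\le\frac{\mathrm I(A;A'')+\log2}{cN-\log2}=o(1).
\]
Hence $\Ex\|F(A)-F(A'')\|^2\ge\beta^2-o(1)=9\eta^2-o(1)$, which contradicts (\ref{near}). $\blacksquare$

\end{document}
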